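\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\J{\mathbb{J}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Properness on Sasaki manifolds by the maximum principle]{Constant scalar curvature and properness on Sasaki manifolds by the maximum principle}
\author{Claude}
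\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W. He's theorem that a compact Sasaki manifold, with fixed Reeb field and transverse complex structure, admits a metric of constant scalar curvature if and only if the $\cK$-energy is reduced proper. The proof has two parts. The first is a pointwise differential inequality, which replaces the integral estimates and iterations of Chen--Cheng by the maximum principle. The second is a study of Chen's continuity path with a varying twisting form, which replaces geodesics, convexity of the $\cK$-energy and pluripotential theory. Only smooth potentials occur.
\end{abstract}

\maketitle

\section{Introduction}

A Sasaki manifold carries a K\"ahler structure transverse to its Reeb flow, so Calabi's problem of finding metrics of constant scalar curvature makes sense on it \cite{BG}. On a compact K\"ahler manifold, such a metric exists exactly when Mabuchi's $\cK$-energy is proper modulo automorphisms. This was conjectured by Tian, formulated precisely by Darvas--Rubinstein \cite{DR}, and proved by Berman--Darvas--Lu \cite{BDL} and Chen--Cheng \cite{CC1,CC2,CC3}. W. He \cite{He} obtained the corresponding theorem for constant scalar curvature Sasaki (cscs) metrics, using the pluripotential theory developed by He--Li \cite{HL}. The purpose of this paper is to give a simpler proof of He's theorem.

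Let $(M,\xi,\eta,g)$ be a compact Sasaki manifold of dimension $2n+1$, with transverse K\"ahler form $\omega=\frac12d\eta$. We fix the Reeb field $\xi$ and the transverse complex structure, and consider the Sasaki metrics defined by the potentials in
\[
\cH=\{\phi\in C^\infty_B(M):\ \omega_\phi=\omega+\sqrt{-1}\p_B\bar\p_B\phi>0\}.
\]
Let $G=\Aut_0(\xi,J)$ be the identity component of the group of automorphisms preserving $\xi$ and the transverse complex structure. The normalized potentials $\cH_0$, the distance $d_{1,G}$ and reduced properness are defined in Section \ref{prelim}, as in \cite{He}.

\begin{thm}[He \cite{He}]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some $\phi\in\cH$ defines a cscs metric.
\item[(b)] The $\cK$-energy is reduced proper with respect to $G$.
\item[(c)] The $\cK$-energy is $G$-invariant, and there are $c,C>0$ such that $\cK(\phi)\geq c\,d_{1,G}(0,\phi)-C$ for all $\phi\in\cH_0$.
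\end{enumerate}
\end{thm}

The Reeb foliation may be irregular and $G$ need not be reductive. The proof also recovers the uniqueness of cscs metrics modulo $G$, due to Jin--Zhang \cite{JZ} and van Coevering \cite{vC}.

Write $R_\phi$ for the transverse scalar curvature of $\omega_\phi$. For a closed real basic $(1,1)$-form $\chi$, we study the equation
\begin{equation}\label{eq}
R_\phi-\tr_\phi\chi=\underline R-\underline\chi,
\end{equation}
where $\underline R$ and $\underline\chi$ are the averages of $R_\phi$ and $\tr_\phi\chi$. The cscs equation is the case $\chi=0$, and Chen's continuity path \cite{Ch18} is the family $\chi=s\omega$ with $s>0$. Let $H(\phi)$ be the entropy of the volume form of $\omega_\phi$. The a priori estimate we need is the following form of the estimate of Chen--Cheng and He.

\begin{thm}\label{estimate}
Let $\chi\geq0$, and let $\phi\in\cH$ solve \eqref{eq} with $\sup\phi=0$. Then
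\[
C^{-1}\omega\leq\omega_\phi\leq C\omega,\qquad \|\phi\|_{C^k}\leq C_k\quad(k\geq 0).
\]
The constants are uniform as long as $H(\phi)$ is bounded and $\chi$ stays in a $C^\infty$-bounded set.
\end{thm}

The proof in \cite{He,HL} follows the K\"ahler proof and has four substantial parts. We describe what takes the place of each.

\smallskip
\emph{The estimates for a bounded twisting form.} These consist of a $C^0$ estimate, an $L^p$ estimate of $\Delta\phi$, a Moser iteration for the gradient of the volume ratio, and a second iteration for $\Delta\phi$. Here one differential inequality (Lemma \ref{key}) controls the gradient and the metric together. Since it requires no $C^0$ bound, it also helps to prove that bound.

\emph{The estimates for an unbounded twisting potential.} These are needed in \cite{CC3,He} because the solutions along Chen's path are moved by automorphisms. We observe that there is no need to move them: each solution already minimizes the $\J$-functional on its $G$-orbit.

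\emph{The start of the path.} It is usually obtained by a singular perturbation argument \cite{Ha,Ze}. We start instead at $\chi=\Ric_\psi+r\omega_\psi$, for which $\psi$ itself solves \eqref{eq}.

\emph{Geodesics and pluripotential theory.} Convexity of the $\cK$-energy \cite{BB,JZ,vC} and the finite energy space $\cE_1$ are used to show that solutions are minimizers, and that existence implies properness. We obtain both facts by deforming $\chi$ (Proposition \ref{minimize} and Section \ref{converse}).

\smallskip
The analytic results we quote are the four classical facts (F1)--(F4) of Section \ref{prelim}. No result of \cite{He,HL,CC1,CC2,CC3} is used. We do not reprove the auxiliary theorems of \cite{He} that the argument no longer needs, such as the regularity of minimizers in $\cE_1$ or the estimates depending only on $\sup|\chi|$.

Many of the ideas come from earlier work. The auxiliary Monge--Amp\`ere equation, the quantity $e^{F/2}|\nabla F|^2$ for the log volume ratio $F$, and the idea of adding a trace to it are due to Chen--Cheng \cite{CC1}. So is the use of the continuity path based at a term of a minimizing sequence \cite{CC2}. Pointwise comparison with an auxiliary equation appears in \cite{GPT,DJL1}. The Chern--Lu formula was applied to the scalar curvature equation in \cite{PTT,JP}, as a step towards integral estimates. The most recent versions of the existence proof that we know \cite{DJL1,DJL2,JP}, written for weighted metrics, keep both the integral estimates and the unbounded twist.

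Running a continuity path backwards goes back to Bando--Mabuchi \cite{BM}, and it was used to prove properness on Fano manifolds in \cite{Ti,PSSW}. See \cite{Ru} for related paths of Aubin--Yau equations. That a perturbation by $\J$ selects a minimizer of $\J$ on an orbit of constant scalar curvature metrics is familiar from \cite{BM,BB,CPZ,BDL}. Lemma \ref{energy}(i) and Corollary \ref{compact} are smooth cases of results of \cite{BBEGZ}, and Lemma \ref{distance} is due to \cite{Da,DR} in the K\"ahler case; we include direct proofs. To our knowledge, Lemma \ref{key} and the derivation of both directions of the theorem without geodesics are new.

\section{Preliminaries on Sasaki geometry}\label{prelim}

We refer to \cite{BG} for background. All functions and forms below, apart from contact forms and volume forms, are basic: they are annihilated by $\iota_\xi$ and $\mathcal L_\xi$. In a foliation chart $(x,z_1,\dots,z_n)$ with $\xi=\p_x$ they depend only on $z$. Hence local K\"ahler computations and the maximum principle apply unchanged. Integration by parts does too, because $\int_Md\zeta\wedge\eta=\pm\int_M\zeta\wedge d\eta=0$ for every basic $(2n-1)$-form $\zeta$.

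Put $dd^c=\sqrt{-1}\p_B\bar\p_B$, $V=\int_M\omega^n\wedge\eta$, and
\[
\mu_\phi=V^{-1}\omega_\phi^n\wedge\eta,\qquad \mu=\mu_0 .
\]
These are probability measures, and all integrals are over $M$. We write $\Ric_\phi$ for the transverse Ricci form of $\omega_\phi$ and $\Ric=\Ric_0$. We also write $\Delta_\phi=\tr_\phi dd^c$ and $|\nabla f|_\phi^2=g_\phi^{i\bar j}f_if_{\bar j}$. The Sasaki metric defined by $\phi$ is cscs exactly when $R_\phi=\tr_\phi\Ric_\phi$ is constant; we then call $\phi$ a cscs potential.

We use the following facts.

\begin{itemize}
\item[(F1)] \emph{Linear theory} \cite{EKA}. The $dd^c$-lemma holds for basic forms. A self-adjoint transversally elliptic operator is Fredholm of index zero on the H\"older spaces of basic functions.

\item[(F2)] \emph{The transverse theorems of Yau and Aubin--Yau} (\cite{EKA}, see also \cite{BG}). For $f\in C^\infty_B(M)$ and $\beta\geq0$, the equation $\mu_u=e^{\beta u+f}\mu$ has a solution $u\in\cH$, provided that $\int e^f\mu=1$ if $\beta=0$. For $\beta>0$ the solution is unique. (The case $\beta>0$ is the easier one. It uses the same higher order estimates, and the maximum principle gives the $C^0$ bound.)

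\item[(F3)] \emph{Positivity of the $\alpha$-invariant} \cite{Zh}. There are $\kappa,C>0$ such that $\int e^{-\kappa\phi}\mu\leq C$ for all $\phi\in\cH$ with $\sup\phi=0$.

\item[(F4)] \emph{The Evans--Krylov estimate} \cite{Wa}. Let $u$ be a smooth plurisubharmonic function on a ball of $\C^n$ with $\det(u_{i\bar j})=e^f$. Bounds on $|u|$, $\Delta u$ and $\|f\|_{C^1}$ give an interior $C^{2,\epsilon}$ bound on $u$, for some uniform $\epsilon>0$.
\end{itemize}

\subsection{The energy functionals}

The Monge--Amp\`ere energy $E$ is the primitive of $\phi\mapsto\mu_\phi$ with $E(0)=0$. Explicitly,
\begin{equation}\label{E}
E(\phi)-E(\psi)=\frac1{(n+1)V}\sum_{k=0}^n\int(\phi-\psi)\,\omega_\phi^k\wedge\omega_\psi^{n-k}\wedge\eta .
\end{equation}
Let $\cH_0=\{\phi\in\cH:E(\phi)=0\}$, and set
\[
I(\psi,\phi)=\int(\phi-\psi)(\mu_\psi-\mu_\phi),\qquad
\J(\psi,\phi)=E(\phi)-E(\psi)-\int(\phi-\psi)\mu_\phi,\qquad \J(\phi)=\J(0,\phi).
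\]
Integration by parts gives $I(\psi,\phi)=\sum_{k=0}^{n-1}a_k$ and $\J(\psi,\phi)=\sum_{k=0}^{n-1}\frac{k+1}{n+1}a_k$, where
\begin{equation}\label{ak}
a_k=V^{-1}\int\sqrt{-1}\p_B(\phi-\psi)\wedge\bar\p_B(\phi-\psi)\wedge\omega_\phi^k\wedge\omega_\psi^{n-1-k}\wedge\eta\geq0 .
\end{equation}
Thus $I$ is symmetric, it vanishes only when $\phi-\psi$ is constant, and
\begin{equation}\label{IJ}
\tfrac1{n+1}I(\psi,\phi)\leq\J(\psi,\phi)\leq I(\psi,\phi).
\end{equation}

For a closed real $(1,1)$-form $\chi$, put
\[
\J_\chi(\phi)=V^{-1}\sum_{k=0}^{n-1}\int\phi\,\chi\wedge\omega_\phi^k\wedge\omega^{n-1-k}\wedge\eta-\underline\chi E(\phi).
\]
This is linear in $\chi$, and its derivative at $\phi$ is $f\mapsto\int f(\tr_\phi\chi-\underline\chi)\mu_\phi$. Comparing derivatives, we find
\begin{equation}\label{base}
\J_{\omega_\psi}(\phi)=\J(\psi,\phi)-\J(\psi,0)=\J(\phi)+\int\psi\,(\mu_\phi-\mu).
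\end{equation}
In particular $\J_{\omega_\psi}-\J$ and $\J(\psi,\cdot)-\J$ are bounded on $\cH$, for each fixed $\psi$.

The entropy and the $\cK$-energy, in the form given by Chen \cite{Ch00}, are
\[
H(\phi)=\int\log\frac{\mu_\phi}{\mu}\,\mu_\phi\geq0,\qquad \cK=H+\J_{-\Ric}.
\]
The derivative of $\cK$ at $\phi$ is $f\mapsto\int f(\underline R-R_\phi)\mu_\phi$. Hence the solutions of \eqref{eq} are the critical points of
\[
\cK_\chi=\cK+\J_\chi .
\]
All these functionals except $E$ are unchanged when a constant is added to a potential. Jensen's inequality gives, for every continuous $f$,
\begin{equation}\label{jensen}
\int f\mu_\phi\leq H(\phi)+\log\int e^f\mu .
\end{equation}

\begin{lemma}\label{energy}
Let $\phi,\psi,v\in\cH$. The following hold, with $C$ depending only on the background structure.
\begin{enumerate}
\item[(i)] $I(\psi,\phi)\leq C_n\big(\J(\psi,v)+\J(\phi,v)\big)$, where $C_n=(n+1)2^{n+1}$.
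\item[(ii)] If $\sup\psi=0$, then $\int(-\psi)\mu_\phi\leq C(1+H(\phi))$. In particular $\int(-\psi)\mu\leq C$.
\item[(iii)] $|\J_\chi(\phi)|\leq C\sup|\chi|_\omega\,(1+\J(\phi))$. In particular $H\leq\cK+C(1+\J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=\frac12(\phi+\psi)$. The expression
\[
\J(\psi,v)+\J(\phi,v)-2\J(m,v)=2E(m)-E(\phi)-E(\psi)
\]
does not depend on $v$. Comparing with $v=m$ gives $\J(\psi,m)\leq\J(\psi,v)+\J(\phi,v)$. Since $m-\psi=\frac12(\phi-\psi)$ and $\omega_m\geq\frac12\omega_\phi$, formula \eqref{ak} gives $I(\psi,m)\geq2^{-n-1}I(\psi,\phi)$. Now use \eqref{IJ}.

(ii) Apply \eqref{jensen} to $f=-\kappa\psi$ and use (F3).

(iii) We may assume $\sup\phi=0$. By \eqref{E}, $|\J_\chi(\phi)|\leq C\sup|\chi|_\omega\,(-E(\phi))$. By \eqref{IJ} and (ii),
\[
-E(\phi)=\J(\phi,0)-\int\phi\,\mu\leq(n+1)\J(\phi)+C.\qedhere
\]
\end{proof}

\subsection{The distance $d_1$}

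The length of a piecewise smooth path $\phi_t$ in $\cH$ is $\int_0^1\int|\dot\phi_t|\mu_{\phi_t}\,dt$, and $d_1$ is the infimum of the lengths of paths with given endpoints. We need only one property of $d_1$.

\begin{lemma}\label{distance}
There is $C$ such that $C^{-1}\J(\phi)\leq d_1(0,\phi)\leq C\J(\phi)+C$ for all $\phi\in\cH_0$.
\end{lemma}

\begin{proof}
Since $E(\phi)=0$, we have $\sup\phi\geq0$. The segment from $0$ to $\phi-\sup\phi$ has length $-E(\phi-\sup\phi)=\sup\phi$, and so does the segment from there to $\phi$. By Lemma \ref{energy}(ii),
\[
d_1(0,\phi)\leq2\sup\phi\leq2\int\phi\,\mu+C=2\J(\phi,0)+C.
\]
With \eqref{IJ} this proves the upper bound.

For the lower bound we use a smooth substitute for the envelope in \cite{Da}, in the spirit of \cite{Be,GLZ}. Let $\phi_t$ be a path of length $\ell$ from $0$ to $\phi$, and put $F_t=\log(\mu_{\phi_t}/\mu)$. Choose $b>0$ with $dd^cF_t\leq b\,\omega_{\phi_t}$ for all $t$. For $\beta>0$, let $u_t\in\cH$ be the solution, given by (F2), of
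\[
\mu_{u_t}=\big(e^{\beta(u_t-\phi_t)}+e^{\beta u_t}\big)\mu .
\]
It is piecewise smooth in $t$, because $\Delta_{u_t}-\beta$ is invertible. We have $u_0=-\beta^{-1}\log2$, and the maximum principle gives $u_t\leq0$.

At a maximum point of $\beta(u_t-\phi_t)-F_t$ we have $\omega_{u_t}\leq(1+b/\beta)\omega_{\phi_t}$. By the equation, $e^{\beta(u_t-\phi_t)-F_t}\leq(1+b/\beta)^n$ at that point, and hence everywhere. That is,
\begin{equation}\label{dom}
e^{\beta(u_t-\phi_t)}\mu\leq(1+b/\beta)^n\mu_{\phi_t}.
\end{equation}
Differentiating the total mass of the equation in $t$, we obtain
\[
\frac d{dt}E(u_t)=\int\dot u_t\,\mu_{u_t}=\int\dot\phi_t\,e^{\beta(u_t-\phi_t)}\mu\geq-(1+b/\beta)^n\int|\dot\phi_t|\mu_{\phi_t}.
\]
So $-E(u_1)\leq\ell+o(1)$ as $\beta\to\infty$, and $u_1\leq\phi+o(1)$ by \eqref{dom}. Subtracting a small constant from $u_1$, we get $u\in\cH$ with $u\leq\min(0,\phi)$ and $-E(u)\leq\ell+o(1)$.

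For $v=0$ and for $v=\phi$, all terms in the expression \eqref{E} for $E(v)-E(u)$ are nonnegative. Therefore
\[
\J(v,u)\leq\int(v-u)\mu_u\leq(n+1)\big(E(v)-E(u)\big)\leq(n+1)\ell+o(1).
\]
Lemma \ref{energy}(i) now gives $\J(\phi)\leq I(0,\phi)\leq2(n+1)C_n\ell$.
\end{proof}

\subsection{Reduced properness}

For $\sigma\in G$ the form $\sigma^*\eta-\eta$ is basic. By (F1), each $\phi\in\cH$ determines a unique $\sigma[\phi]\in\cH_0$ with $\omega_{\sigma[\phi]}=\sigma^*\omega_\phi$. We have $\mu_{\sigma[\phi]}=\sigma^*\mu_\phi$, and $\sigma[\phi]-\sigma[\psi]$ differs from $(\phi-\psi)\circ\sigma$ by a constant. It follows that
\[
\J(\sigma[\psi],\sigma[\phi])=\J(\psi,\phi),
\]
and that $\cK(\sigma[\phi])-\cK(\phi)$ is independent of $\phi$. This difference is a character of $G$, and its derivative is the Futaki invariant. So the Futaki invariant vanishes exactly when $\cK$ is $G$-invariant. We set
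\[
d_{1,G}(0,\phi)=\inf_{\sigma\in G}d_1(0,\sigma[\phi]).
\]

For a compact subgroup $\Gamma\subset G$, let $\cH_\Gamma$ be the set of $\phi\in\cH$ for which $\omega_\phi$ is $\Gamma$-invariant. It is nonempty, by averaging. Let $K$ be a maximal compact subgroup of $G$ containing the flow of $\xi$.

\begin{defn}[\cite{He}]\label{proper}
The $\cK$-energy is \emph{reduced proper} with respect to $G$ if both of the following hold.
\begin{enumerate}
\item The Futaki invariant vanishes, and $\cK$ is bounded below on $\cH_K$.
\item $\cK(\phi_j)\to\infty$ whenever $\phi_j\in\cH_K\cap\cH_0$ and $d_{1,G}(0,\phi_j)\to\infty$.
\end{enumerate}
\end{defn}

The implication (c)$\Rightarrow$(b) of Theorem \ref{main} is immediate from this definition.

\section{The scalar curvature type equation}

In this section we prove Theorem \ref{estimate}. It follows from an integrability lemma and a differential inequality.

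\subsection{Exponential integrability}

\begin{lemma}\label{exp}
Let $\phi\in\cH$ and $u\in C^\infty_B(M)$. Suppose that, for some $\Lambda>0$,
\[
\Delta_\phi u\geq\tr_\phi\omega-\Lambda,\qquad\int|u|\mu_\phi\leq\Lambda .
\]
Then $\int e^{pu}\mu\leq C(p,\Lambda)$ for every $p\geq1$.
\end{lemma}

\begin{proof}
Let $b=\int\sqrt{1+u^2}\,\mu_\phi\leq1+\Lambda$. By (F2) there is $v\in\cH$ with
\[
\mu_v=b^{-1}\sqrt{1+u^2}\,\mu_\phi,\qquad\sup v=0 .
\]
Put $\epsilon=\min(1,\kappa/p)$. At a maximum point of $u+\epsilon v$, the arithmetic-geometric mean inequality gives
\[
0\geq\Delta_\phi(u+\epsilon v)\geq\epsilon\tr_\phi\omega_v-\Lambda\geq\epsilon n\big(b^{-1}\sqrt{1+u^2}\big)^{1/n}-\Lambda .
\]
So $u\leq b(\Lambda/\epsilon n)^n$ at that point. Since $v\leq0$, it follows that $u+\epsilon v\leq b(\Lambda/\epsilon n)^n$ on all of $M$. Hence $e^{pu}\leq Ce^{-\kappa v}$, and (F3) completes the proof.
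\end{proof}

The next consequence will be used only in Section \ref{converse}.

\begin{cor}\label{compact}
A sequence $\psi_j\in\cH$ with bounded entropy has a subsequence along which $I(\psi_j,\psi_k)\to0$ as $j,k\to\infty$.
\end{cor}

\begin{proof}
Normalize $\sup\psi_j=0$. By Lemma \ref{energy}(ii), $I(0,\psi_j)\leq\int(-\psi_j)\mu_{\psi_j}\leq C$. The term $k=0$ in \eqref{ak} and the bound $\int|\psi_j|\mu\leq C$ show that $\psi_j$ is bounded in $W^{1,2}(M)$. By Rellich's theorem we may assume that it converges almost everywhere.

Since $\Delta_{\psi_j}(-\psi_j)=\tr_{\psi_j}\omega-n$, Lemma \ref{exp} bounds $\int e^{-p\psi_j}\mu$ for every $p$. Thus, for fixed $p$, the functions $e^{p|\psi_j-\psi_k|}$ are bounded in $L^2(\mu)$ and tend to $1$ in measure. Their integrals therefore tend to $1$, and \eqref{jensen} gives
\[
I(\psi_j,\psi_k)\leq\int|\psi_j-\psi_k|(\mu_{\psi_j}+\mu_{\psi_k})\leq\frac{H(\psi_j)+H(\psi_k)+o(1)}p .
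\]
Let $j,k\to\infty$, and then $p\to\infty$.
\end{proof}

\subsection{The differential inequality}

\begin{lemma}\label{key}
Let $\alpha$ be a transverse K\"ahler form with bisectional curvature at most $\frac12$, and let $T=\tr_\phi\alpha$. Suppose that, for some constants $a$ and $A$,
\begin{equation}\label{system}
\Delta_\phi w=T-a,\qquad\Ric_\phi+dd^cw\geq\alpha-A\omega_\phi .
\end{equation}
Then $U=|\nabla w|^2_\phi+2T$ satisfies
\[
\Delta_\phi(e^{w/2}U)\geq-\left(A+\tfrac a2\right)e^{w/2}U .
\]
\end{lemma}

\begin{proof}
Write $W=|\nabla w|_\phi^2$ and $b=A+\frac a2$. We compute at a point, in normal coordinates for $\omega_\phi$ in which $\alpha_{i\bar j}=\lambda_i\delta_{ij}$. Let $R_{i\bar j}$ be the components of $\Ric_\phi$, and put $\langle\nabla f,\nabla w\rangle=\sum f_jw_{\bar j}$. For every real function $f$,
\begin{equation}\label{weight}
e^{-w/2}\Delta_\phi(e^{w/2}f)=\Delta_\phi f+\re\langle\nabla f,\nabla w\rangle+\Big(\frac W4+\frac{T-a}2\Big)f .
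\end{equation}

First take $f=W$. The Bochner formula and the product rule give
\begin{align*}
\Delta_\phi W&=\sum|w_{ij}|^2+\sum|w_{i\bar j}|^2+\sum R_{j\bar i}w_iw_{\bar j}+2\re\langle\nabla T,\nabla w\rangle,\\
\re\langle\nabla W,\nabla w\rangle&=\re\sum w_{ij}w_{\bar i}w_{\bar j}+\sum w_{j\bar i}w_iw_{\bar j}.
\end{align*}
The terms containing $w_{ij}$, together with $W^2/4$, add up to $\sum|w_{ij}+\frac12w_iw_j|^2\geq0$. By \eqref{system}, $\sum(R_{j\bar i}+w_{j\bar i})w_iw_{\bar j}\geq\sum\lambda_i|w_i|^2-AW$. Hence
\begin{equation}\label{W}
e^{-w/2}\Delta_\phi(e^{w/2}W)\geq\sum|w_{i\bar j}|^2+2\re\langle\nabla T,\nabla w\rangle+\sum\lambda_i|w_i|^2+\frac{TW}2-bW .
\end{equation}

Next take $f=T$, and put $S_{ijk}=\lambda_k^{-1/2}\p_j\alpha_{i\bar k}$. The Chern--Lu formula, the curvature bound and \eqref{system} give
\[
\Delta_\phi T=|S|^2+\sum\lambda_iR_{i\bar i}-\sum R^\alpha_{i\bar ij\bar j}\geq|S|^2+\sum\lambda_i(\lambda_i-w_{i\bar i})-AT-\frac{T^2}2 .
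\]
The last term cancels the term $T^2/2$ in \eqref{weight}, so
\begin{equation}\label{T}
e^{-w/2}\Delta_\phi(e^{w/2}T)\geq|S|^2+\re\langle\nabla T,\nabla w\rangle+\sum\lambda_i(\lambda_i-w_{i\bar i})+\frac{TW}4-bT .
\end{equation}

Because $\alpha$ is closed, $S_{ijk}$ is symmetric in $i$ and $j$. Also $T_j=\sum_i\lambda_i^{1/2}S_{iji}$. Consequently the tensor $P_{ijk}=\frac12\lambda_k^{1/2}(\delta_{ik}w_j+\delta_{jk}w_i)$ satisfies
\[
\sum S_{ijk}\overline{P_{ijk}}=\langle\nabla T,\nabla w\rangle,\qquad2|P|^2=TW+\sum\lambda_i|w_i|^2 .
\]
Adding twice \eqref{T} to \eqref{W}, we obtain
\[
e^{-w/2}\Delta_\phi(e^{w/2}U)\geq2|S+P|^2+\sum|w_{i\bar j}-\lambda_i\delta_{ij}|^2+\sum\lambda_i^2-bU\geq-bU .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}

Let $F=\log(\mu_\phi/\mu)$ and $\gamma=\Ric-\chi$. Since $\Ric_\phi=\Ric-dd^cF$, equation \eqref{eq} reads
\begin{equation}\label{Feq}
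\Delta_\phi F=\tr_\phi\gamma-h,\qquad h=\underline R-\underline\chi .
\end{equation}
Choose $A\geq1$ so large that $A\omega\pm\gamma\geq\omega$, and that
\[
\alpha=A\omega+\gamma
\]
has bisectional curvature at most $\frac12$. This is possible because the curvature of $A(\omega+\gamma/A)$ is $O(1/A)$. Put
\[
w=F-A\phi\geq F,\qquad T=\tr_\phi\alpha\geq\tr_\phi\omega,\qquad a=h+An .
\]
Then $\Delta_\phi w=T-a$, so $a=\int T\mu_\phi>0$. Moreover $\Ric_\phi+dd^cw=\alpha+\chi-A\omega_\phi$. Since $\chi\geq0$, \eqref{system} holds. Let $U$ be as in Lemma \ref{key}, and let $m=\sup w$.

\smallskip
\emph{Step 1: the bound $U\leq Ce^{(m-w)/2}$.} By \eqref{weight} with $f=1$, we have $\Delta_\phi e^{w/2}=e^{w/2}(U/4-a/2)$. With $B=4A+2a+4$, Lemma \ref{key} therefore gives
\[
\Delta_\phi\big(e^{w/2}(U+B)\big)\geq e^{w/2}(U-aB/2).
\]
So $U\leq aB/2$ at a maximum point of $e^{w/2}(U+B)$. It follows that
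\begin{equation}\label{U}
|\nabla w|_\phi^2+2T\leq Ce^{(m-w)/2}\quad\text{on }M .
\end{equation}

\smallskip
\emph{Step 2: the bound $m\leq C$.} We may assume $m\geq0$. We have $\int|F|\mu_\phi\leq H(\phi)+2/e$, so Lemma \ref{energy}(ii) bounds $\int|w|\mu_\phi$. Lemma \ref{exp} then gives $\int e^{(n+1)w}\mu\leq C$.

On the other hand, comparing eigenvalues gives
\begin{equation}\label{trace}
\tr_\omega\omega_\phi\leq e^F(\tr_\phi\omega)^{n-1}\leq e^mT^{n-1}.
\end{equation}
On the set $\{w\geq m-1\}$, \eqref{U} and \eqref{trace} yield $|\nabla w|_\omega^2\leq|\nabla w|^2_\phi\tr_\omega\omega_\phi\leq Ce^m$. Hence $w\geq m-1$ on the $g$-ball of radius $ce^{-m/2}$ about a maximum point of $w$, for a uniform $c>0$. Since $\dim M=2n+1$,
\[
C\geq\int e^{(n+1)w}\mu\geq c'e^{(n+1)m}e^{-(2n+1)m/2}=c'e^{m/2}.
\]

\smallskip
\emph{Step 3: the bound $|\phi|+|F|\leq C$.} At a minimum point of $F+A\phi$,
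\[
0\leq\Delta_\phi(F+A\phi)=-\tr_\phi(A\omega-\gamma)+An-h\leq-ne^{-F/n}+C .
\]
So $F\geq-C$ at that point, and by Step 2, $F+A\phi=2F-w\geq-C$ there. Thus on all of $M$ we have
\[
F+A\phi\geq-C,\qquad F-A\phi\leq C,\qquad\phi\leq0 .
\]
These inequalities bound $\phi$ and $F$, and hence $w$.

\smallskip
\emph{Step 4: conclusion.} Now \eqref{U} and \eqref{trace} give $C^{-1}\omega\leq\omega_\phi\leq C\omega$ and $|\nabla w|_\omega\leq C$. As $\phi$ and $\Delta_\omega\phi$ are bounded, so is $\nabla\phi$. Hence $F=w+A\phi$ is bounded in $C^1$. Applying (F4) in foliation charts, we bound $\phi$ in $C^{2,\epsilon}$. The Schauder estimates, applied alternately to \eqref{Feq} and to the differentiated equation $\mu_\phi=e^F\mu$, bound all higher derivatives. \qed

\section{Existence and properness}

\subsection{Deforming the twisting form}

In this subsection, potentials are taken modulo constants. The linearization of $\phi\mapsto\tr_\phi\chi-R_\phi$ is
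\[
Lf=\Delta_\phi^2f+\langle\Ric_\phi-\chi,dd^cf\rangle_\phi .
\]
At a solution of \eqref{eq}, the form $\Ric_\phi-\chi$ is closed and has constant trace, so it is divergence free. Integration by parts and the Bochner formula show that $L$ is then self-adjoint and, as in \cite{Ch18,Ha},
\begin{equation}\label{L}
\int fLf\,\mu_\phi=\int\Big(|\nabla^{1,0}\nabla^{1,0}f|_\phi^2+\chi(\nabla f,\overline{\nabla f})\Big)\mu_\phi .
\end{equation}

\begin{lemma}\label{path}
Let $\chi_t$, $0\leq t\leq1$, be a segment of transverse K\"ahler forms. A solution of \eqref{eq} for one value of $t$ extends to a smooth, locally unique family of solutions $\phi_t$ for nearby $t$. If $H(\phi_t)$ is bounded on the maximal interval of existence of a family starting at $t=0$, then this interval is $[0,1]$.
\end{lemma}

\begin{proof}
Consider $(\tr_\phi\chi_t-\underline{\chi_t}-R_\phi+\underline R)\,\mu_\phi/\mu$ as a function of $\phi\in C^{4,1/2}_B/\R$. It takes values in the $C_B^{1/2}$ functions of $\mu$-mean zero. At a solution its derivative is $(\mu_\phi/\mu)L$, which is invertible by \eqref{L} and (F1). The implicit function theorem and elliptic regularity give the first statement.

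If the entropy is bounded, Theorem \ref{estimate} gives a subsequential smooth limit at the right endpoint of the interval, and this limit is a solution. By local uniqueness, the family through the limit continues the given family.
\end{proof}

\begin{prop}\label{minimize}
If $\chi>0$ and $\phi$ solves \eqref{eq}, then $\phi$ is the unique minimizer of $\cK_\chi$ on $\cH$. In particular it is the only solution.
\end{prop}

\begin{proof}
Fix $\psi\in\cH$, and put $\theta=\Ric_\psi+r\omega_\psi-\chi$. By \eqref{base} and Lemma \ref{energy}(iii), we can choose $r>0$ so large that $\theta>0$ and $\J_\theta\geq\J-C$. Let $\phi_t$ be the family of solutions for $\chi_t=\chi+t\theta$ with $\phi_0=\phi$.

Differentiating \eqref{eq} gives $L\dot\phi_t=-(\tr_{\phi_t}\theta-\underline\theta)$. Put $q(t)=\int\dot\phi_tL\dot\phi_t\,\mu_{\phi_t}$, which is nonnegative by \eqref{L}. Since $\phi_t$ is a critical point of $\cK_\chi+t\J_\theta$,
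\begin{equation}\label{mono}
\frac d{dt}\J_\theta(\phi_t)=-q(t),\qquad\frac d{dt}\cK_\chi(\phi_t)=tq(t).
\end{equation}
Thus both $\J_\theta(\phi_t)$ and $(\cK_\chi+\J_\theta)(\phi_t)$ are nonincreasing for $t\leq1$. As $\J_\theta\geq\J-C$, this bounds $\J(\phi_t)$ and $\cK_\chi(\phi_t)$ from above. By Lemma \ref{energy}(iii) the entropy is bounded, so the family reaches $t=1$.

For $\chi_1=\Ric_\psi+r\omega_\psi$ we have
\[
R_{\phi_1}-\tr_{\phi_1}\chi_1=-\Delta_{\phi_1}\Big(\log\frac{\mu_{\phi_1}}{\mu_\psi}-r(\phi_1-\psi)\Big)-rn .
\]
The left side is constant, so $\mu_{\phi_1}=e^{r(\phi_1-\psi)+c}\mu_\psi$ for a constant $c$. The exponent is nonpositive at its maximum and nonnegative at its minimum. Hence $\phi_1=\psi$ modulo constants, and \eqref{mono} gives
\[
\cK_\chi(\psi)-\cK_\chi(\phi)=\int_0^1tq(t)\,dt\geq0 .
\]
If equality holds, then $q\equiv0$. By \eqref{L} each $\dot\phi_t$ is then a constant function, so $\psi=\phi$ modulo constants.
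\end{proof}

\begin{prop}\label{solve}
Let $\Gamma\subset G$ be a compact subgroup, and suppose that $\cK$ is bounded below on $\cH_\Gamma$. Let $\psi\in\cH_\Gamma$ and $s>0$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} with $\chi=s\omega_\psi$ has a solution $\phi_{s,\psi}\in\cH_\Gamma$. It is the unique minimizer of $\cK+s\J(\psi,\cdot)$ on all of $\cH$. In particular
\begin{equation}\label{comp}
\cK(\phi_{s,\psi})+s\J(\psi,\phi_{s,\psi})\leq\cK(\psi).
\end{equation}
\item[(ii)] If $\J(\psi,\phi_{s,\psi})$ stays bounded as $s\to0$, then $\phi_{s,\psi}$ converges smoothly to a cscs potential along some sequence $s\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\chi_0=\Ric_\psi+r\omega_\psi$, with $r$ so large that $\chi_0>0$ and $\cK_{\chi_0}\geq\J-C$. This is possible by \eqref{base} and Lemma \ref{energy}(iii). The potential $\psi$ solves \eqref{eq} for $\chi_0$. Continue it to a family $\phi_t$ of solutions for $\chi_t=(1-t)\chi_0+ts\omega_\psi$.

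The forms $\chi_t$ are $\Gamma$-invariant, so $\phi_t\in\cH_\Gamma$ by uniqueness. On $\cH_\Gamma$ we have
\[
\cK_{\chi_t}=(1-t)\cK_{\chi_0}+t(\cK+s\J_{\omega_\psi})\geq\min(1,s)\J-C .
\]
On the other hand, $\cK_{\chi_t}(\phi_t)\leq\cK_{\chi_t}(0)=0$ by Proposition \ref{minimize}. So $\J(\phi_t)$ is bounded, and by Lemma \ref{energy}(iii) so is $H(\phi_t)$. The family therefore reaches $t=1$. The minimizing property follows from Proposition \ref{minimize} and \eqref{base}.

(ii) By \eqref{base}, \eqref{comp} and Lemma \ref{energy}(iii), $H(\phi_{s,\psi})$ is bounded. Apply Theorem \ref{estimate}.
\end{proof}

\subsection{Properness implies existence}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
Fix $\psi\in\cH_K$. Let $\phi_s=\phi_{s,\psi}\in\cH_K\cap\cH_0$ be given by Proposition \ref{solve} with $\Gamma=K$. By \eqref{comp}, $\cK(\phi_s)\leq\cK(\psi)$, so properness bounds $d_{1,G}(0,\phi_s)$ independently of $s$. By Lemma \ref{distance} and \eqref{base}, there are $\sigma_s\in G$ with $\J(\psi,\sigma_s[\phi_s])\leq C$.

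The Futaki invariant vanishes, so $\cK(\sigma_s[\phi_s])=\cK(\phi_s)$. Since $\phi_s$ minimizes $\cK+s\J(\psi,\cdot)$ on all of $\cH$, it follows that
\[
\J(\psi,\phi_s)\leq\J(\psi,\sigma_s[\phi_s])\leq C .
\]
Proposition \ref{solve}(ii) gives a cscs potential.
\end{proof}

\subsection{Existence implies properness}\label{converse}

Suppose that a cscs potential exists, and define the $G$-invariant function
\[
D(\phi)=\inf_{\sigma\in G}\J(\sigma[\phi])=\inf_{\sigma\in G}\J(\sigma[0],\phi).
\]
By Lemma \ref{distance}, it suffices to show that $\cK$ is $G$-invariant and that $\cK\geq cD-C$. A change of background metric alters $\cK$ by a constant and, by \eqref{base}, alters $D$ by a bounded function. We may therefore assume that $\omega$ itself is cscs.

A cscs potential $u$ solves \eqref{eq} with $\chi=s\omega_u$, so it minimizes $\cK+s\J(u,\cdot)$ for every $s>0$. Letting $s\to0$, we see that $u$ minimizes $\cK$. Thus
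\[
\cK\geq0\ \text{ on }\cH,\qquad\cK(u)=0\ \text{ for every cscs potential }u .
\]
Taking $u=\sigma[0]$ shows that $\cK$ is $G$-invariant. Proposition \ref{solve} now applies with $\Gamma$ trivial, so $\phi_{s,\psi}$ is defined for all $\psi\in\cH$ and $s>0$. By uniqueness, $\phi_{s,0}=0$ and $\sigma[\phi_{s,\psi}]=\phi_{s,\sigma[\psi]}$ modulo constants.

The plan is to show that $\cK$ has a positive lower bound on a level set of $D$, and then that $\phi_{s,\psi}$ cannot cross this level set when $s$ is small, whatever $\psi$ is.

\begin{lemma}\label{isolated}
There is $\rho_0>0$ such that every cscs potential $u$ with $\J(u)\leq\rho_0$ satisfies $\omega_u=\sigma^*\omega$ for some $\sigma\in G$.
\end{lemma}

\begin{proof}
Let $u_j$ be cscs potentials with $\J(u_j)\to0$, normalized by $\int u_j\mu=0$. We must show that they lie in the orbit for large $j$. Since $\cK(u_j)=0$, their entropy is bounded. Theorem \ref{estimate} and $\J(u_j)\to0$ then give $u_j\to0$ smoothly.

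Let $L$ be the linearization at $\phi=0$ and $\chi=0$. Let $N$ be its finite dimensional kernel, and $\Pi$ the $L^2$ projection onto $N$. The map $\phi\mapsto\underline R-R_\phi+\Pi\phi$ has invertible derivative $L+\Pi$ at $0$, so it is injective near $0$ in $C^{4,1/2}_B$. Hence a cscs potential $\phi$ near $0$ is determined by $\Pi\phi$.

For $f\in N$, the gradient of $f$ commutes with $\xi$, and it is transversally holomorphic by \eqref{L}. A fixed multiple $X_f$ of this gradient satisfies $\mathcal L_{X_f}\omega=dd^cf$. Let $\sigma_f\in G$ be the time-one flow of $X_f$. Let $\phi_f$ be the potential of $\sigma_f^*\omega$ with $\int\phi_f\mu=\int f\mu$. It is a cscs potential, it depends smoothly on $f$, and $\phi_f=f+O(\|f\|^2)$. So $f\mapsto\Pi\phi_f$ is a local diffeomorphism of $N$ at $0$. For large $j$ we can therefore write $\Pi u_j=\Pi\phi_{f_j}$ with $f_j\to0$, and then $u_j=\phi_{f_j}$.
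\end{proof}

Fix $\rho=\rho_0/(3C_n)$, where $C_n$ is the constant of Lemma \ref{energy}(i).

\begin{lemma}\label{gap}
There is $\delta>0$ such that $\cK(\phi)\geq\delta$ whenever $D(\phi)=\rho$.
\end{lemma}

\begin{proof}
Suppose instead that $D(\psi_j)=\rho$ and $\cK(\psi_j)\to0$. After applying elements of $G$ we may assume $\J(\psi_j)\leq2\rho$, so $H(\psi_j)$ is bounded. Let $\epsilon=\rho/(n+2)$. By Corollary \ref{compact}, after passing to a subsequence we have $\J(\psi_1,\psi_j)\leq\epsilon$ for all $j$. For $\phi_s=\phi_{s,\psi_1}$, the minimizing property and $\cK\geq0$ give
\[
s\J(\psi_1,\phi_s)\leq\cK(\phi_s)+s\J(\psi_1,\phi_s)\leq\cK(\psi_j)+s\epsilon .
\]
Letting $j\to\infty$, we get $\J(\psi_1,\phi_s)\leq\epsilon$ for every $s>0$.

Proposition \ref{solve}(ii) now gives a cscs potential $u$ with $\J(\psi_1,u)\leq\epsilon$. By \eqref{IJ}, $\J(u,\psi_1)<\rho$. By Lemma \ref{energy}(i),
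\[
\J(u)\leq C_n\big(\J(0,\psi_1)+\J(u,\psi_1)\big)\leq3C_n\rho=\rho_0 .
\]
So $\omega_u$ lies in the orbit of $\omega$, by Lemma \ref{isolated}. But then $D(\psi_1)\leq\J(u,\psi_1)<\rho$, a contradiction.
\end{proof}

\begin{lemma}\label{trap}
There is $s>0$ such that $D(\phi_{s,\psi})<\rho$ for every $\psi\in\cH$.
\end{lemma}

\begin{proof}
Suppose that $\phi=\phi_{s,v}$ satisfies $D(\phi)=\rho$, for some $v\in\cH$ and $s>0$. Applying one element of $G$ to both $v$ and $\phi$, we may assume $\J(\phi)\leq2\rho$. We also normalize $\sup v=0$. Comparing $\phi$ with the competitor $0$ gives $\cK(\phi)+s\J_{\omega_v}(\phi)\leq0$. By \eqref{base} and Lemma \ref{energy}(ii), (iii),
\[
\cK(\phi)\leq-s\J(\phi)-s\int v\,(\mu_\phi-\mu)\leq s\int(-v)\mu_\phi\leq Cs(1+H(\phi))\leq C_1s(1+\cK(\phi)),
\]
where $C_1$ is independent of $v$ and $s$. Since $\cK(\phi)\geq\delta$, this forces $C_1s\geq\delta/(1+\delta)$. Fix $s>0$ with $C_1s<\delta/(1+\delta)$. Then $D(\phi_{s,v})\neq\rho$ for all $v\in\cH$.

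Now let $\psi\in\cH$. By Lemma \ref{path} and uniqueness, $\tau\mapsto\phi_{s,\tau\psi}$ is a continuous path for $\tau\in[0,1]$, and it starts at $0$. For every $v\in\cH$, the derivative of $\J(v,\cdot)$ at $\phi$ in the direction $f$ satisfies
\[
\Big|\int f(\tr_\phi\omega_v-n)\mu_\phi\Big|\leq2n\sup|f| .
\]
So $D$, being an infimum of such functions, is Lipschitz for the supremum norm. Thus $D(\phi_{s,\tau\psi})$ is continuous in $\tau$, vanishes at $\tau=0$, and never equals $\rho$. Hence $D(\phi_{s,\psi})<\rho$.
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)}]
Take $s$ from Lemma \ref{trap}. Let $\psi\in\cH$ and $\phi=\phi_{s,\psi}$, and choose $\sigma\in G$ with $\J(\sigma[\phi])<\rho$. By \eqref{comp} and $\cK\geq0$, we have $s\J(\psi,\phi)\leq\cK(\psi)$. Lemma \ref{energy}(i) gives
\[
D(\psi)\leq\J(\sigma[\psi])\leq C_n\big(\J(0,\sigma[\phi])+\J(\sigma[\psi],\sigma[\phi])\big)\leq C_n\big(\rho+s^{-1}\cK(\psi)\big).
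\]
That is, $\cK\geq(s/C_n)D-s\rho$. This proves (c), and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{rmk}
If $\psi$ is a cscs potential, the last display gives $\J(\sigma[\psi])\leq C_n\rho\leq\rho_0$. By Lemma \ref{isolated}, $\omega_\psi$ lies in the $G$-orbit of $\omega$. This is the uniqueness theorem of \cite{JZ,vC}.
\end{rmk}

\begin{rmk}
The only elements of $G$ that the proof constructs are the flows in Lemma \ref{isolated}, and only their action on basic forms matters. These flows lift to automorphisms of the K\"ahler cone that commute with $\xi$ \cite{FOW}. The proof therefore also applies when $G$ is taken to be the identity component of the group of such automorphisms. After deleting $\eta$ and replacing the dimension $2n+1$ by $2n$, it applies to compact K\"ahler manifolds.
\end{rmk}

\end{document}
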